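\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\F}{\mathbb F}
\newcommand{\N}{\mathbb N}
\newcommand{\ls}{\leqslant}
\newcommand{\gs}{\geqslant}

\begin{document}

\title[Value sets of systems of polynomials]{Cauchy--Davenport and Erd\H os--Heilbronn theorems for systems of polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A_1,\ldots,A_n$ be finite nonempty subsets of a field $F$. For any nonconstant $f\in F[x_1,\ldots,x_n]$ we bound from below the number of values of $f$ on $A_1\times\cdots\times A_n$, with or without the restriction that the coordinates be distinct. The bounds depend on $f$ only through its degree and the dimension of a singular set of its leading form, and the unrestricted bound is best possible. Over $\F_p$ we obtain solvability conditions for systems of equations, linear in $p$ and in the sum of the degrees. The same method shows that every $A\subseteq\F_p$ with $|A|\gs\sqrt{2m(m+1)p}+6(m-1)$ has a subset whose first $m$ power sums take any prescribed values.
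\end{abstract}

\subjclass[2020]{Primary 11B75; Secondary 11T06, 11D79, 13D02}
\maketitle

\section{Introduction}

Let $F$ be a field. Write $p(F)$ for its characteristic if this is positive, and put $p(F)=+\infty$ otherwise. By the Cauchy--Davenport theorem, finite nonempty sets $A_1,\ldots,A_n\subseteq F$ satisfy
$$|A_1+\cdots+A_n|\gs\min\Big\{p(F),\ 1+\sum_{i=1}^n(|A_i|-1)\Big\}.$$
Erd\H os and Heilbronn \cite{EH} conjectured an analogue for sums of two distinct residues modulo a prime. Dias da Silva and Hamidoune \cite{DH} settled this in 1994 by showing that a finite set $A\subseteq F$ has at least $\min\{p(F),\,n(|A|-n)+1\}$ sums of $n$ distinct elements. Soon afterwards Alon, Nathanson and Ruzsa \cite{ANR} found a proof by the polynomial method.

Both results concern the values of the polynomial $x_1+\cdots+x_n$. For polynomials $f_1,\ldots,f_m\in F[x_1,\ldots,x_n]$ put
$$V(f_1,\ldots,f_m)=\{(f_1(x),\ldots,f_m(x)):\ x\in A_1\times\cdots\times A_n\},$$
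and define $V^*(f_1,\ldots,f_m)$ in the same way, using only those $x$ whose coordinates are pairwise distinct. The following extensions to higher degree are known. In them $\{a\}_k$ is the remainder of $a$ on division by $k$.

\begin{theorem}[Sun \cite{S}, Pan and Sun \cite{PS}]
Let $f=c_1x_1^k+\cdots+c_nx_n^k+g$, where $c_1,\ldots,c_n\in F\setminus\{0\}$ and $\deg g<k$.

{\rm(i)} We have $|V(f)|\gs\min\{p(F),\,1+\sum_{i=1}^n\lfloor(|A_i|-1)/k\rfloor\}$.

{\rm(ii)} If $c_1=\cdots=c_n$ and $|A_1|=\cdots=|A_n|=N\gs n$, then
$$|V^*(f)|\gs\min\Big\{p(F),\ 1+\frac{n(N-n)-\{n\}_k\{N-n\}_k}k\Big\}.$$
\end{theorem}

For unequal coefficients in (ii), see Sun and Zhao \cite{SZ} and Feh\'er and Nagy \cite{FN}. The proofs of these results evaluate a coefficient explicitly. This is possible because there is only one polynomial and its leading form is diagonal.

Less is known for other leading forms and for systems. Schauz \cite{Sc} and Brink \cite{Br} extended Chevalley's theorem as follows: over $\F_p$, a system $f_1=\cdots=f_m=0$ cannot have exactly one solution in $A_1\times\cdots\times A_n$ if
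\begin{equation}\label{CW}
\sum_{i=1}^n(|A_i|-1)>(p-1)\sum_{j=1}^m\deg f_j.
\end{equation}
This does not say that a solution exists. Gowers and Karam \cite{GK} proved that polynomials of sufficiently high rank relative to $A$ are equidistributed on $A^n$, and Karam \cite{K} used this to describe polynomials which omit a value. Their results cover sets of every size, but the bounds are far from those of Theorem 1.1. For linear systems, see the recent proof of the additive basis conjecture \cite{X1}.

In this paper we treat arbitrary leading forms and any number of polynomials. Let $f_1,\ldots,f_m$ have degrees $k_1,\ldots,k_m\gs1$, let $P_j$ be the homogeneous part of $f_j$ of degree $k_j$, and put $k=\max_jk_j$. Consider the derivations
\begin{equation}\label{der}
D_i=x_i\frac{\partial}{\partial x_i}\qquad\text{and}\qquad D_i^*=\sum_{l=1}^nx_l^{n+1-i}\frac{\partial}{\partial x_l}\qquad(i=1,\ldots,n).
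\end{equation}
Let $\bar F$ be an algebraic closure of $F$. We denote by $Z$ the set of $x\in\bar F^n$ for which the vectors
$$(D_1P_j(x),\ldots,D_nP_j(x)),\qquad\text{with } j\text{ such that }P_j(x)=0,$$
are linearly dependent. Replacing $D_i$ by $D_i^*$ defines $Z^*$. Both sets are algebraic and contain the origin.

The equality $Z=\{0\}$ says that the hypersurfaces $P_j=0$ and the coordinate hyperplanes are smooth and cross normally in $\mathbb P^{n-1}$. By Bertini's theorem, $Z=Z^*=\{0\}$ for generic forms. For the single form $c_1x_1^k+\cdots+c_nx_n^k$ with $kc_1\cdots c_n\ne0$ in $F$ we have $Z=\{0\}$, and we have $Z^*=\{0\}$ unless some nonempty subsum of $c_1+\cdots+c_n$ vanishes.

We begin with one polynomial.

\begin{theorem}\label{one}
Let $f\in F[x_1,\ldots,x_n]$ have degree $k\gs1$, let $A_1,\ldots,A_n$ be finite nonempty subsets of $F$, and let $s\in\{0,\ldots,n-1\}$.

{\rm(i)} If $\dim Z\ls s$ and $|A_1|\ls\cdots\ls|A_n|$, then
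\begin{equation}\label{CD}
|V(f)|\gs\min\Big\{p(F),\ 1+\sum_{i=1}^{n-s}\Big(\frac{|A_i|}k-1\Big)\Big\}.
\end{equation}

{\rm(ii)} If $\dim Z^*\ls s$ and $|A_1|=\cdots=|A_n|=N\gs n$, then
\begin{equation}\label{EHb}
|V^*(f)|\gs\min\Big\{p(F),\ 1+\frac{(n-s)(N-n-s-k+1)}k\Big\}.
\end{equation}
\end{theorem}

\begin{remark}
The bound \eqref{CD} is attained for all $n$, $s$ and $k$. Let $F$ be algebraically closed with $k\ne0$ in $F$, and take
$$f=x_1^k+\cdots+x_{n-s}^k,\qquad A_i=\{z\in F:\ z^k\in\{1,\ldots,q_i\}\},$$
where $1\ls q_1\ls\cdots\ls q_n<p(F)$. Then $\dim Z=s$, $|A_i|=kq_i$, and equality holds. So among all leading forms with $Z=\{0\}$ the diagonal ones are extremal.

For $s=0$, Example 4.1 of \cite{S} shows that the second term in \eqref{EHb} cannot be increased by $n+k$. For diagonal forms Theorem 1.1 can be slightly stronger than Theorem \ref{one}, through rounding. Theorem \ref{one} gives nothing when the sets have at most $k$ elements, and it is weak for very singular forms such as powers.
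\end{remark}

Our main result concerns systems. It turns a condition of the same shape as \eqref{CW} into an existence theorem.

\begin{theorem}\label{sys}
Let $p$ be a prime, let $f_1,\ldots,f_m\in\F_p[x_1,\ldots,x_n]$ have degrees $k_1,\ldots,k_m\gs1$ with maximum $k$, let $A_1,\ldots,A_n$ be nonempty subsets of $\F_p$, and let $s\in\{0,\ldots,n-1\}$.

{\rm(i)} Suppose that $\dim Z\ls s$ and $|A_1|\ls\cdots\ls|A_n|$. If
\begin{equation}\label{s1}
\sum_{i=1}^{n-s}(|A_i|-k)>p\sum_{j=1}^mk_j-2k,
\end{equation}
then $V(f_1,\ldots,f_m)=\F_p^m$.

{\rm(ii)} Suppose that $\dim Z^*\ls s$ and $|A_1|=\cdots=|A_n|=N\gs n$. If
\begin{equation}\label{s2}
(n-s)(N-n-s-k+1)-(m-1)s>p\sum_{j=1}^mk_j-2k,
\end{equation}
then $V^*(f_1,\ldots,f_m)=\F_p^m$.
\end{theorem}

\begin{remark}
For no $m$ can the right-hand side of \eqref{s1} be decreased by $m$. Let $p>2m$ and $n=m+1$. Take an $m\times n$ Cauchy matrix over $\F_p$ and rescale its columns so that its kernel is spanned by $(1,\ldots,1)$. Let $f_1,\ldots,f_m$ be the linear forms given by its rows. All minors of the matrix are nonzero, so $Z=\{0\}$. If the complements of $A_1,\ldots,A_n$ partition $\F_p$, then $0\notin V(f_1,\ldots,f_m)$, although $\sum_i(|A_i|-1)=mp-m-1$.
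\end{remark}

The hypothesis on $Z$ can be replaced by one which does not depend on the coordinates. The {\it Birch rank} of a form $P$ of degree at least $2$ is the codimension in $\bar F^n$ of the set on which all partial derivatives of $P$ vanish.

\begin{corollary}\label{birch}
Suppose that $k_1,\ldots,k_m\gs2$, and that every nontrivial $\bar F$-linear combination of forms $P_j$ of a common degree has Birch rank at least $B$. Let $|A_i|\gs N\gs k$ for all $i$.

{\rm(i)} If $m=1$, then $|V(f_1)|\gs\min\{p(F),\,1+B(N-k)/(2k)\}$.

{\rm(ii)} If $F=\F_p$ and $(B-2m+2)(N-k)\gs2p(k_1+\cdots+k_m)$, then $V(f_1,\ldots,f_m)=\F_p^m$.
\end{corollary}

For comparison, Weyl differencing as in Birch's theorem \cite{Bi} requires a rank exponential in $k$, and it uses the fact that the variables range over intervals.

Finally we extend the theorem of Dias da Silva and Hamidoune from the first power sum to the first $m$. Put $\N=\{0,1,2,\ldots\}$.

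\begin{theorem}\label{pow}
Let $1\ls m\ls n<p(F)$, let $A_1,\ldots,A_n\subseteq F$ all have cardinality $N\gs n$, and let
$$f_j=x_1^j+\cdots+x_n^j+g_j\in F[x_1,\ldots,x_n],\qquad\deg g_j<j\qquad(j=1,\ldots,m).$$
Then $|V^*(f_1,\ldots,f_m)|$ is at least the number of $(t_1,\ldots,t_m)\in\N^m$ with all $t_j<p(F)$ and
\begin{equation}\label{wt}
t_1+2t_2+\cdots+mt_m\ls n(N-n)-(m-1)(N+n-m).
\end{equation}
\end{theorem}

\begin{corollary}\label{mom}
Let $A\subseteq\F_p$ have cardinality $N$, and let $1\ls m\ls n<N$. If
\begin{equation}\label{momc}
n(N-n)\gs\binom{m+1}2(p-1)+(m-1)(N+n-m),
\end{equation}
then for any $v_1,\ldots,v_m\in\F_p$ there are distinct $x_1,\ldots,x_n\in A$ with
$$x_1^j+\cdots+x_n^j=v_j\qquad(j=1,\ldots,m).$$
The hypotheses hold with $n=\lfloor N/2\rfloor$ whenever $N\gs\sqrt{2m(m+1)p}+6(m-1)$.
\end{corollary}

\begin{remark}
For $m=1$, \eqref{momc} is the sharp condition $n(N-n)\gs p-1$ of \cite{DH}. Hence the order $\sqrt p$ is best possible for each fixed $m$. We do not know the best dependence on $m$.

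The existence of such $x_1,\ldots,x_n$ is known as the moment subset sum problem. It has been studied by character sums and point counting when $A$ is the whole field or the image of a polynomial; see \cite{LMRW}, \cite{GPP} and \cite{X2}. The last of these papers asks about higher moments and proper subsets. In characteristic zero, the algebra which appears in the proof of Theorem \ref{pow} is the subject of a conjecture of Reiner and Tudose \cite{RT}.
\end{remark}

Our proofs evaluate no coefficient. A small value set yields a relation among $P_1,\ldots,P_m$ modulo an ideal which the derivations \eqref{der} preserve. Differentiating a minimal relation gives a syzygy of a Jacobian matrix modulo that ideal, and we show that such a syzygy has large degree. The idea of differentiating the least power of a form that lies in $(x_1^p,\ldots,x_n^p)$ comes from the theory of $F$-purity; see Fedder \cite{F} and Bhatt and Singh \cite{BS}. The complex which controls the syzygies is the dual of one due to Buchsbaum and Rim \cite{BR}.

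Section 2 contains the degree bound for syzygies. The results above are deduced from it in Section 3.

\section{An Auxiliary Theorem}

From now on $S=F[x_1,\ldots,x_n]$ with its usual grading, and the zero polynomial counts as a form of every degree.

\begin{theorem}\label{aux}
Let $I\subseteq S$ be generated by a regular sequence of $n$ forms of degrees $1\ls a_1\ls\cdots\ls a_n$. Let $W=[w_{ij}]$ be an $r\times m$ matrix in which $w_{ij}\in S$ is a form of degree $b_i+k_j$, where $b_1\gs\cdots\gs b_r\gs0$ and $k_1,\ldots,k_m\gs1$. Put $k=\max_jk_j$. Let $c$ be an integer with $1\ls c\ls\min\{n,\,r-m+1\}$ such that
$$\dim\{x\in\bar F^n:\ \operatorname{rank}W(x)<m\}\ls n-c.$$
Suppose that $u_1,\ldots,u_m$ are forms of degrees $d-k_1,\ldots,d-k_m$, not all in $I$, and that $\sum_{j=1}^mw_{ij}u_j\in I$ for $i=1,\ldots,r$. Then
\begin{equation}\label{auxb}
d+\sum_{j=1}^mk_j\gs2k+\sum_{i=1}^c(a_i-k)-\sum_{i=1}^{c+m-1}b_i.
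\end{equation}
\end{theorem}

The proof uses the following case of the acyclicity lemma of Peskine and Szpiro \cite{PeS}.

\begin{lemma}\label{acyc}
Let $0\to C^0\to C^1\to\cdots\to C^c$ be a complex of finitely generated free $S$-modules. If it is exact at $C^0,\ldots,C^{c-1}$ after localization at each prime ideal of height less than $c$, then it is exact at $C^0,\ldots,C^{c-1}$.
\end{lemma}

\begin{proof}
Suppose that the cohomology modules $H^0,\ldots,H^{c-1}$ are not all zero. Localize at a prime ideal which is minimal in the union of their supports. The ring becomes regular local of dimension at least $c$, and these modules acquire finite length.

Let $i<c$ be least with $H^i\ne0$ after localization. The cokernel of $C^{i-1}\to C^i$, where $C^{-1}=0$, has a free resolution of length at most $i$. By the Auslander--Buchsbaum formula its depth is at least $c-i>0$. But it contains the nonzero module $H^i$ of finite length, a contradiction.
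\end{proof}

\begin{proof}[Proof of Theorem \ref{aux}]
Let $E$ be the graded free $S$-module with basis $e_1,\ldots,e_r$, where $\deg e_i=-b_i$. The element $\omega_j=\sum_iw_{ij}e_i$ is homogeneous of degree $k_j$. Let $Y_l$ be the space of forms of degree $l$ over $F$ in new variables $y_1,\ldots,y_m$. Define
$$C^0=S^m,\qquad C^1=E,\qquad C^i={\textstyle\bigwedge^{m+i-1}}E\otimes_FY_{i-2}\quad(i\gs2),$$
with the maps
\begin{align*}
C^0\to C^1:&\quad(h_1,\ldots,h_m)\mapsto\sum_jh_j\omega_j,\\
C^1\to C^2:&\quad\eta\mapsto(\omega_1\wedge\cdots\wedge\omega_m\wedge\eta)\otimes1,\\
C^i\to C^{i+1}:&\quad\eta\otimes h\mapsto\sum_j(\omega_j\wedge\eta)\otimes y_jh\qquad(i\gs2).
\end{align*}
Consecutive maps compose to zero. Give the $j$th basis vector of $C^0$ the degree $k_j$. For $i\gs2$ give the element $\eta\otimes y_1^{\alpha_1}\cdots y_m^{\alpha_m}$ of $C^i$ the degree $\deg\eta-\sum_j(\alpha_j+1)k_j$. Then all the maps preserve degrees.

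Every nonzero homogeneous element of $C^c$ has degree at least
\begin{equation}\label{low}
\delta=-\sum_{i=1}^{c+m-1}b_i-\sum_{j=1}^mk_j-(c-2)k.
\end{equation}
For $c\gs2$ this follows from the definition of the grading. For $c=1$ it holds because $\delta\ls-b_1$.

Next we show that the complex is exact at $C^0,\ldots,C^{c-1}$. The $m\times m$ minors of $W$ generate an ideal of height at least $c$. Localize at a prime ideal of smaller height. Then one of the minors is a unit, so $\omega_1,\ldots,\omega_m$ form a basis of a direct summand of $E$, with a free complement $E'$. This gives exactness at $C^0$ and $C^1$.

Still over the local ring, consider $\bigwedge E\otimes_FF[y_1,\ldots,y_m]$ with the differential $\sum_jy_j\omega_j\wedge{}$. It is the tensor product of $\bigwedge E'$ with the Koszul complex of the regular sequence $y_1,\ldots,y_m$. Its cohomology is therefore $\omega_1\wedge\cdots\wedge\omega_m\wedge\bigwedge E'$, and lies in degree zero with respect to the $y_j$. This gives exactness at $C^i$ for all $i\gs2$. Lemma \ref{acyc} now applies.

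Consequently $0\to C^0\to\cdots\to C^c$ is a graded free resolution of the module $M=\operatorname{coker}(C^{c-1}\to C^c)$, and
$$\operatorname{Tor}^S_c(M,S/I)=\ker(C^0/IC^0\to C^1/IC^1).$$
By hypothesis $(u_1,\ldots,u_m)$ gives a nonzero element of degree $d$ in this kernel.

We may also compute $\operatorname{Tor}^S_c(M,S/I)$ from the Koszul resolution $K_\bullet$ of $S/I$. This shows that it is a graded subquotient of $M\otimes_SK_c$. The module $M$ vanishes in degrees below $\delta$, and $K_c$ is generated in degrees at least $a_1+\cdots+a_c$. Hence $d\gs\delta+a_1+\cdots+a_c$. By \eqref{low} this is \eqref{auxb}.
\end{proof}

\section{Proofs of Theorems \ref{one}--\ref{pow} and Their Corollaries}

We use Alon's theorem in the following form.

\medskip
\noindent{\bf Combinatorial Nullstellensatz} (Alon \cite{A}). {\it If $Q\in S$ has degree at most $d$ and vanishes on $A_1\times\cdots\times A_n$, then the homogeneous part of $Q$ of degree $d$ lies in the ideal}
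$$I=(x_1^{|A_1|},\ldots,x_n^{|A_n|}).$$

The generators of $I$ form a regular sequence, and $D_i(I)\subseteq I$ for all $i$. When $|A_1|=\cdots=|A_n|=N\gs n$ we also put
$$\Delta=\prod_{1\ls i<j\ls n}(x_j-x_i)\qquad\text{and}\qquad I^*=\{h\in S:\ h\Delta\in I\}.$$
Suppose that $\deg Q\ls d$ and that $Q$ vanishes at all points of $A_1\times\cdots\times A_n$ with distinct coordinates. The Nullstellensatz, applied to $Q\Delta$, shows that the part of $Q$ of degree $d$ lies in $I^*$. We need the following standard facts about this ideal.

\begin{lemma}\label{star}
The ideal $I^*$ is generated by a regular sequence of forms of degrees $N-n+1,\ldots,N$, and $D_i^*(I^*)\subseteq I^*$ for $i=1,\ldots,n$.
\end{lemma}

\begin{proof}
For $j=1,\ldots,n$ let $h_j$ be the sum of all monomials of degree $N-j+1$ in $x_1,\ldots,x_j$. This is a divided difference of $z^N$, namely
$$h_j=\sum_{i=1}^j\frac{x_i^N}{\prod_{l\ls j,\ l\ne i}(x_i-x_l)}.$$
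Each denominator divides $\Delta$, so $h_j\in I^*$.

Use the lexicographic order with $x_n>\cdots>x_1$. The leading monomial of $h_j$ is $x_j^{N-j+1}$, and that of $\Delta$ is $\prod_jx_j^{j-1}$. Modulo $(h_1,\ldots,h_n)$ every polynomial is congruent to a polynomial $h$ of degree at most $N-j$ in $x_j$ for each $j$. If $h\ne0$, then all exponents in the leading monomial of $h\Delta$ are less than $N$, so $h\notin I^*$. Thus $I^*=(h_1,\ldots,h_n)$. As $S/I^*$ has finite dimension over $F$, these $n$ forms are a regular sequence.

Finally, $D_i^*(I)\subseteq I$. Also $x_j-x_l$ divides $D_i^*(x_j-x_l)$, so $\Delta$ divides $D_i^*\Delta$. Hence $h\Delta\in I$ implies $(D_i^*h)\Delta=D_i^*(h\Delta)-hD_i^*\Delta\in I$.
\end{proof}

The next lemma replaces the coefficient formulas of \cite{S} and \cite{PS}.

\begin{lemma}\label{key}
Let $s\in\{0,\ldots,n-1\}$, and let $G=P_1^{t_1}\cdots P_m^{t_m}$ with $0\ls t_j<p(F)$ for all $j$.

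{\rm(i)} If $G\in I$, $\dim Z\ls s$ and $|A_1|\ls\cdots\ls|A_n|$, then
$$\sum_{j=1}^m(t_j+1)k_j\gs2k+\sum_{i=1}^{n-s}(|A_i|-k).$$

{\rm(ii)} If $G\in I^*$ and $\dim Z^*\ls s$, then
$$\sum_{j=1}^m(t_j+1)k_j\gs2k+(n-s)(N-n-s-k+1)-(m-1)s.$$
\end{lemma}

\begin{proof}
(i) Lowering an exponent decreases the left-hand side. So we may assume that $G/P_j\notin I$ whenever $t_j>0$. Some $t_j$ is positive, since $1\notin I$. Put $u_j=t_jG/P_j$ if $t_j>0$, and $u_j=0$ otherwise. As $t_j<p(F)$, we have $u_j\notin I$ whenever $t_j>0$. Moreover
$$\sum_{j=1}^m(D_iP_j)u_j=D_iG\in I\quad(1\ls i\ls n),\qquad P_ju_j=t_jG\in I\quad(1\ls j\ls m).$$

Let $W$ be the $(n+m)\times m$ matrix obtained by placing $[D_iP_j]$ above the diagonal matrix with entries $P_1,\ldots,P_m$. A vector $\lambda\in\bar F^m$ lies in the kernel of $W(x)$ exactly when $\lambda_j=0$ for all $j$ with $P_j(x)\ne0$ and $\sum_j\lambda_jD_iP_j(x)=0$ for all $i$. Hence $\operatorname{rank}W(x)<m$ if and only if $x\in Z$. Now apply Theorem \ref{aux} with $c=n-s$, $d=\sum_jt_jk_j$, $a_i=|A_i|$ and all $b_i=0$.

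(ii) By Lemma \ref{star} the same argument applies to $I^*$ and the $D_i^*$. This time $a_i=N-n+i$ and $b_i=n-i$ for $i\ls n$, while $b_i=0$ for $i>n$. We have
$$\sum_{i=1}^{n-s}(a_i-k-b_i)=\sum_{i=1}^{n-s}(N-2n-k+2i)=(n-s)(N-n-s-k+1),$$
and each of the other $m-1$ numbers $b_i$ occurring in \eqref{auxb} is at most $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{one}]
Let $P$ be the leading form of $f$, and suppose that $t=|V(f)|<p(F)$. The polynomial $\prod_{v\in V(f)}(f-v)$ vanishes on $A_1\times\cdots\times A_n$, so its leading form $P^t$ lies in $I$. Lemma \ref{key}(i) with $m=1$ gives
$$(t+1)k\gs2k+\sum_{i=1}^{n-s}(|A_i|-k),$$
and \eqref{CD} follows. Similarly, if $t=|V^*(f)|<p(F)$, then $P^t\in I^*$, and \eqref{EHb} follows from Lemma \ref{key}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{sys}]
Given $v=(v_1,\ldots,v_m)\in\F_p^m$, put
$$Q=\prod_{j=1}^m\big((f_j-v_j)^{p-1}-1\big).$$
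This polynomial vanishes at every $x\in\F_p^n$ with $(f_1(x),\ldots,f_m(x))\ne v$. Its leading form is $G=(P_1\cdots P_m)^{p-1}$. If $v\notin V(f_1,\ldots,f_m)$, then $G\in I$, and Lemma \ref{key}(i) contradicts \eqref{s1}. If $v\notin V^*(f_1,\ldots,f_m)$, then $G\in I^*$, and Lemma \ref{key}(ii) contradicts \eqref{s2}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{birch}]
We may assume that $B>0$. We first show that
\begin{equation}\label{dimZ}
\dim Z\ls n-B/2+m-1.
\end{equation}
Fix $U\subseteq\{1,\ldots,n\}$. For a polynomial $Q$ over $\bar F$ let
$$X_U(Q)=\{x\in\bar F^n:\ x_i=0\text{ for }i\in U,\ \ (\partial Q/\partial x_i)(x)=0\text{ for }i\notin U\}.$$
Take $Q=\sum_j\lambda_jP_j$ with $\lambda\in\bar F^m\setminus\{0\}$. Its leading form $R$ is a nontrivial combination of forms $P_j$ of a common degree.

Each nonzero polynomial in the definition of $X_U(R)$ is the leading form of the corresponding polynomial for $X_U(Q)$. Hence $\dim X_U(Q)\ls\dim X_U(R)$. Clearly $\dim X_U(R)\ls n-|U|$. On the other hand, the $|U|$ homogeneous equations $\partial R/\partial x_i=0$ with $i\in U$ cut the cone $X_U(R)$ down to a cone of dimension at most $n-B$. So $\dim X_U(R)\ls n-B+|U|$. Averaging the two bounds gives $\dim X_U(Q)\ls n-B/2$.

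It follows that the algebraic set of all pairs $(x,[\lambda])\in\bar F^n\times\mathbb P^{m-1}$ with $x\in X_U(\sum_j\lambda_jP_j)$ has dimension at most $n-B/2+m-1$. Every $x\in Z$ occurs in such a pair, with $U=\{i:\ x_i=0\}$. This proves \eqref{dimZ}.

In both parts of the corollary the integer $c=\lceil B/2\rceil-m+1$ is positive. Apply Theorems \ref{one}(i) and \ref{sys}(i) with $s=n-c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pow}]
Here $P_j=x_1^j+\cdots+x_n^j$. Let $T$ be the right-hand side of \eqref{wt}. Each product $f_1^{t_1}\cdots f_m^{t_m}$, viewed as a function on the points of $A_1\times\cdots\times A_n$ with distinct coordinates, factors through $V^*(f_1,\ldots,f_m)$. So it suffices to show that the functions with all $t_j<p(F)$ and $\sum_jjt_j\ls T$ are linearly independent.

Suppose that they are not. Give $y_j$ the weight $j$, and take the part of highest weight in a linear relation. By the Nullstellensatz we obtain a nonzero weighted homogeneous $G\in F[y_1,\ldots,y_m]$, of some weight $d\ls T$ and of degree less than $p(F)$ in each variable, such that
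$$G(P_1,\ldots,P_m)\in I^*.$$
Choose such a $G$ with $d$ least. It is not constant, so some $\partial G/\partial y_j$ is nonzero. By minimality the forms $u_j=(\partial G/\partial y_j)(P_1,\ldots,P_m)$ are not all in $I^*$. The chain rule and Lemma \ref{star} give
$$\sum_{j=1}^m(D_i^*P_j)u_j\in I^*\qquad(i=1,\ldots,n).$$

Let $W=[D_i^*P_j]$. Suppose that the distinct nonzero coordinates of $x\in\bar F^n$ are $z_1,\ldots,z_q$, with multiplicities $\mu_1,\ldots,\mu_q$. Then
$$D_i^*P_j(x)=\sum_{l=1}^qz_l^{n-i}\cdot\mu_l\cdot jz_l^j.$$
The $n\times q$ matrix $[z_l^{n-i}]$ has rank $q$. The integers $\mu_l$ and $j$ are nonzero in $F$, because $n<p(F)$. Hence $\operatorname{rank}W(x)=\min\{q,m\}$, and the rank is less than $m$ only on a set of dimension at most $m-1$.

Apply Theorem \ref{aux} with $c=n-m+1$, $a_i=N-n+i$, $b_i=n-i$ and $k_j=j$. We get
\begin{align*}
d&\gs2m+(n-m+1)(N-n-m)+\binom{n-m+2}2-\binom n2-\binom{m+1}2\\
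&=n(N-n)-(m-1)(N+n-m)+1=T+1.
\end{align*}
This contradicts $d\ls T$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{mom}]
We have $n<N\ls p$. By \eqref{momc}, all $p^m$ tuples in $\{0,\ldots,p-1\}^m$ satisfy \eqref{wt}. So Theorem \ref{pow} gives the first assertion.

Now let $N\gs\sqrt{2m(m+1)p}+6(m-1)$ and $n=\lfloor N/2\rfloor$. Then $N>2m$, so $m\ls n<N$. Moreover
\begin{align*}
n(N-n)-(m-1)(N+n-m)&\gs\frac{N(N-6(m-1))-1}4\\
&\gs\frac{2m(m+1)p-1}4\gs\binom{m+1}2(p-1),
\end{align*}
which is \eqref{momc}.
\end{proof}

\end{document}
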